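# A short proof of Walker's conjecture via Chow parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber, Hausmann and Schütz proved that the cohomology ring of a planar polygon space, together with its reflection involution, determines the stratum of the length vector. We give a short proof that uses neither Morse theory nor Gubeladze's isomorphism theorem and makes no case distinctions. The ranks of multiplication by degree-one classes are the Chow parameters of the length vector, and these determine the stratum. The same method proves the theorems for spatial polygons and for planar polygons modulo reflection. It also removes the involution from the hypothesis, for singular as well as smooth polygon spaces.

## 1. Results and previous work

Fix $n\ge3$, put $m=n-1$, and write $[k]=\{1,\dots,k\}$. All length vectors $\ell=(l_1,\dots,l_n)$ are *ordered*: $0<l_1\le\dots\le l_n$. Put $\ell(S)=\sum_{i\in S}l_i$. A set $S\subset[n]$ is *short*, *median* or *long* according as $\ell(S)$ is less than, equal to or greater than $\frac12\ell([n])$.

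Two vectors lie in the same *stratum* if they have the same short, median and long sets. A vector with no median set is *generic*, and its stratum is a *chamber*. The polygon spaces are

$$M_\ell=\Big\{u\in(S^1)^n:\sum l_iu_i=0\Big\}\Big/SO(2),\qquad N_\ell=\Big\{u\in(S^2)^n:\sum l_iu_i=0\Big\}\Big/SO(3),$$

and $\bar M_\ell=M_\ell/\tau$, where $\tau$ is complex conjugation.

Our main purpose is a simpler proof of the following theorem, in which $\ell$ and $\ell'$ need not be generic.

**Theorem A** ([FHS, Theorem 1]). *If there is a graded ring isomorphism $H^*(M_\ell;\mathbb Z)\to H^*(M_{\ell'};\mathbb Z)$ commuting with $\tau^*$, then $\ell$ and $\ell'$ lie in the same stratum.*

As in [FHS], it follows that $M_\ell$ and $M_{\ell'}$ are $\tau$-equivariantly diffeomorphic, because this holds for any two vectors in one stratum [HR, Theorem 1.1 and its proof].

The method also gives the next two theorems.

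**Theorem B.** *If $H^*(M_\ell;\mathbb Q)\cong H^*(M_{\ell'};\mathbb Q)$ as graded rings, then $\ell$ and $\ell'$ lie in the same stratum.*

**Theorem C** ([FHS, Theorems 2 and 3]). *Let $\ell$ be generic and $n\ne4$. Each of the graded rings $H^*(\bar M_\ell;\mathbb F_2)$, $H^*(N_\ell;\mathbb F_2)$ and $H^*(N_\ell;\mathbb Z)$ determines the chamber of $\ell$.*

**Previous work.** Walker conjectured in 1985 that, for generic $\ell$, the ring $H^*(M_\ell;\mathbb Z)$ determines the chamber. Farber, Hausmann and Schütz proved Theorems A and C. They also removed the involution for "normal" vectors [FHS, Theorem 4]. Schütz [S] then proved the conjecture for all generic vectors, building on [FHS] with further Morse theory and computations of fundamental groups.

The only proof of Theorem A that I know is the one in [FHS]. It uses:

1. the Morse theory with involution of [FS];
2. a second Morse-theoretic argument, which computes the failure of Poincaré duality;
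3. a table of exceptional strata;
4. two applications of Gubeladze's solution of the isomorphism problem for monoid rings [G];
5. a lemma that removes the resulting permutations.

The later analogues in higher dimensions [FHS2, FF] also rest on Morse theory and Gubeladze's theorem.

**What is new.** We replace item 1 by a radial retraction in the standard cells of a torus. We replace items 2–5 by a rank computation and Chow's elementary argument on threshold functions [C]. The complete proof of Theorem A is in Sections 2 and 3, and it uses only textbook algebraic topology.

Theorem B contains Schütz's theorem and [FHS, Theorem 4]. To my knowledge it is new for vectors that are neither generic nor normal. Our proof of Theorem C, unlike that in [FHS], does not need the Hausmann–Knutson presentation of the cohomology rings [HK].

The relation between chambers and threshold functions is discussed by Hausmann [H]. Other borrowed ideas are credited where they occur.

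**Notation.** For $J\subset[m]$ put

$$h(J)=\tfrac12\ell([n])-l_n-\ell(J),\qquad \mu(J)=1+\operatorname{sgn}h(J).$$

Thus $\mu(J)$ is $2$, $1$ or $0$ according as $J\cup\{n\}$ is short, median or long. Every subset of $[n]$ or its complement contains $n$, so **$\mu$ determines the stratum**. Let

$$\Delta=\{J:\mu(J)=2\},\qquad \bar\Delta=\{J:\mu(J)\ge1\}.$$

Every proper subset of a member of $\bar\Delta$ lies in $\Delta$.

In an exterior algebra, $x_J$ denotes the product of the $x_j$, $j\in J$, in increasing order. For a field $\Bbbk$ and a family $\Sigma$ of subsets of $[p]$ closed under taking subsets, put

$$\Bbbk\langle\Sigma\rangle=\Lambda_\Bbbk(x_1,\dots,x_p)/(x_J:J\notin\Sigma).$$

This ring has basis $\{x_J:J\in\Sigma\}$.

## 2. Multiplication by the angle classes

**Lemma 1.** *Let $g$ be a continuous real function on a finite CW complex. Suppose that each cell has a characteristic map, defined on a convex body with a chosen interior point (the centre), such that $g$ is nondecreasing along rays from the centre. Suppose also that the cells with $g(\mathrm{centre})>0$ form a subcomplex $Z$. Then $\{g>0\}$ deformation retracts onto $Z$.*

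*Proof.* By monotonicity, $Z\subset\{g>0\}$. Treat the other cells in order of decreasing dimension. The set $\{g>0\}$ misses the centre of such a cell, so we can push it radially to the boundary of the cell. This does not decrease $g$. ∎

Write $M=M_\ell$. It lies in the $m$-torus $T=(S^1)^n/S^1$, whose coordinates $u_i/u_n$ define classes $x_1,\dots,x_m\in H^1(T)$. Let $B$ be the image of $H^*(T)\to H^*(M)$.

**Proposition 2.**

(a) *Over any field $\Bbbk$, we have $B=\Bbbk\langle\bar\Delta\rangle$ and $\dim H^*(M)=|\bar\Delta|+|\Delta|$.*

(b) *Over $\mathbb Q$, the $(+1)$-eigenspace of the ring involution $\rho=(-1)^{\deg}\tau^*$ is $B$. The $(-1)$-eigenspace $C$ has a basis $\{y_J:J\in\Delta\}$ with $\deg y_J=n-3-|J|$ and*

$$x_iy_J=\begin{cases}\pm y_{J\setminus\{i\}}&\text{if } i\in J,\\ 0&\text{if } i\notin J.\end{cases}$$

Part (a), the eigenspace description of $B$ and the use of the pair $(T,M)$ come from [FS, FHS]. For generic $\ell$, the product rule appears in [S, §3]. Here everything follows from Lemma 1.

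*Proof.* **The complement of $M$.** On $(S^1)^n$ put

$$g(u)=\operatorname{Re}\sum l_iu_i=\sum l_i\cos\theta_i,$$

where $\theta_i=\arg u_i$. The map $u\mapsto([u],\arg\sum l_iu_i)$ is a homeomorphism from $\{g>0\}$ to $(T\setminus M)\times(-\frac\pi2,\frac\pi2)$.

Give $(S^1)^n$ its usual cells. The cell indexed by $S\subset[n]$ has $0<\theta_i<2\pi$ for $i\in S$ and $\theta_i=0$ otherwise. At its centre, where $\theta_i=\pi$ for $i\in S$, we have $g=\ell([n])-2\ell(S)$. Along rays from the centre, $g$ is nondecreasing.

By Lemma 1, the union $Z$ of the cells with $S$ short projects to $T\setminus M$ by a homotopy equivalence. This projection commutes with conjugation. All cellular boundary maps vanish, so

$$H_*(T\setminus M)=\operatorname{span}\{e_S:S\text{ short}\}\subset\Lambda(e_1,\dots,e_n)=H_*((S^1)^n),$$

where $e_i$ is the class of the $i$-th circle. In particular, $\tau$ acts on $H_k(T\setminus M)$ by $(-1)^k$.

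**The inclusion into $T$.** Put $e=e_1+\dots+e_n$. The map

$$\phi:H_*(T\setminus M)\to H_*(T)=\Lambda(e_1,\dots,e_m)$$

is given by setting $e=0$. For $J\in\Delta$ we have

$$e_Je=e_{J\cup\{n\}}+\sum_{i\in[m]\setminus J}\pm e_{J\cup\{i\}},$$

and each $J\cup\{i\}$ is short because $l_i\le l_n$. Hence $H_*(T\setminus M)$ has the basis

$$\{e_S:S\subset[m]\text{ short}\}\ \cup\ \{e_Je:J\in\Delta\}.$$

The first family maps to a basis of $\operatorname{im}\phi$, and the second is a basis of $\ker\phi$.

Cap product with $x_i$ is, up to sign, contraction with the linear form given by $x_i(e_j)=\delta_{ij}$ for $j\le m$ and $x_i(e)=0$. So it sends $e_Je$ to $\pm e_{J\setminus\{i\}}e$ if $i\in J$, and to $0$ otherwise.

**Duality.** The pair $(T,M)$ is compact and real algebraic, hence triangulable. By Poincaré–Lefschetz duality [B, §VI.8], cap product with $[T]$ gives isomorphisms

$$H^k(T,M)\cong H_{m-k}(T\setminus M),\qquad H^k(T)\cong H_{m-k}(T).$$

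Up to sign, they carry the map $H^*(T,M)\to H^*(T)$ to $\phi$, and cup product with $x_i$ to cap product with $x_i$.

The class $x_J$ is dual to $\pm e_{[m]\setminus J}$, and $[m]\setminus J$ is short exactly when $J\notin\bar\Delta$. So the exact sequence of the pair gives $B=\Bbbk\langle\bar\Delta\rangle$ and an exact sequence

$$0\to B\to H^*(M)\xrightarrow{\ \delta\ }\ker\phi\to0,$$

in which $\delta$ commutes up to sign with each $x_i$. This proves (a).

Since $\tau_*[T]=(-1)^m[T]$, duality shows that $\tau$ acts on $H^k(T,M)$ by $(-1)^k$, as it does on $H^k(T)$. The connecting map raises degree by one. So $\rho=1$ on $B$ and $\rho=-1$ on $H^*(M)/B$.

Over $\mathbb Q$, it follows that $H^*(M)=B\oplus C$ and that $\delta:C\to\ker\phi$ is an isomorphism. Define $y_J\in C$ by $\delta y_J=e_Je$. Its degree is $m-(|J|+1)-1=n-3-|J|$. Since $x_iC\subset C$, the product rule follows from the contraction formula. ∎

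## 3. Proof of Theorem A

Consider any function of the form $h(J)=t-\ell(J)$ on the subsets of $[p]$, and put $\mu=1+\operatorname{sgn}h$. Its *Chow parameters* are

$$c_0=\sum_J\mu(J),\qquad c_i=\sum_{J\ni i}\mu(J)\quad(1\le i\le p).$$

Since $\ell$ is ordered, replacing $i+1$ by $i$ in a set that does not contain $i$ cannot decrease $\mu$. Hence $c_1\ge\dots\ge c_p$.

**Lemma 3** (Chow's argument [C]). *The Chow parameters determine $\mu$.*

*Proof.* Let $h$ and $h'$ have the same parameters. Then

$$\sum_J\big(\mu(J)-\mu'(J)\big)\big(h(J)-h'(J)\big)=(t-t')(c_0-c_0')-\sum_i(l_i-l_i')(c_i-c_i')=0.$$

Since $\operatorname{sgn}$ is nondecreasing, every term on the left with $\mu(J)\ne\mu'(J)$ is positive. So there is no such term. ∎

**Lemma 4.** *Let $x_1,\dots,x_p$ be endomorphisms of a finite-dimensional vector space $F$, and let $V$ be their span. Suppose that for each $i$ there is a splitting $F=F_0\oplus F_1$ such that $x_iF_0\subset F_1$, $x_iF_1=0$, and every $x_j$ with $j\neq i$ preserves both summands. Then for all $s\ge0$,*

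$$\#\{i:\operatorname{rank}x_i>s\}=\dim V-\dim\operatorname{span}\{v\in V:\operatorname{rank}v\le s\}.$$

*In particular, $p$ and the pair $(F,V)$ determine the ranks of the $x_i$ up to order.*

*Proof.* Let $v=\sum a_jx_j$. In the $i$-th splitting, the block $F_0\to F_1$ of $v$ is $a_ix_i$. So $\operatorname{rank}v\ge\operatorname{rank}x_i$ whenever $a_i\ne0$.

Therefore the elements of rank at most $s$ span the same space as the $x_i$ of rank at most $s$. Taking $v=0$ shows that the nonzero $x_i$ are linearly independent. The formula follows. ∎

**Proof of Theorem A.** Tensor with $\mathbb Q$ and put $F=H^*(M;\mathbb Q)$. Let

$$V=\{v\in H^1(M;\mathbb Q):\tau^*v=-v\}$$

act on $F$ by multiplication. The pair $(F,V)$ depends only on the graded ring with its involution.

By Proposition 2, $V$ is spanned by $x_1,\dots,x_m$. For each $i$, let $F_0$ be spanned by the $x_J$ with $i\notin J$ and the $y_J$ with $i\in J$. Let $F_1$ be spanned by the remaining basis elements. These splittings satisfy the hypothesis of Lemma 4.

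The image of $x_i$ has a basis consisting of the $x_J$ with $i\in J\in\bar\Delta$ and the $y_{J\setminus\{i\}}$ with $i\in J\in\Delta$. Since $\mu$ is the sum of the indicator functions of $\bar\Delta$ and $\Delta$,

$$\dim F=c_0,\qquad\operatorname{rank}x_i=c_i.$$

As $c_1\ge\dots\ge c_m$, Lemma 4 shows that $(F,V)$ determines all the Chow parameters. By Lemma 3 it determines $\mu$, and hence the stratum. ∎

The rest of the paper proves Theorems B and C. Both proofs use the following form of the argument just given. Call $\Sigma$ a *threshold family* on $[p]$ if $\Sigma=\{J\subset[p]:\ell(J)<t\}$ for some ordered $\ell$ and some real $t$. Using $\le$ in place of $<$ defines the same class of families.

**Corollary 5.** *Fix $p$ and $\Bbbk$. A threshold family $\Sigma$ on $[p]$ is determined by the isomorphism class of the pair $(F,V)$, where $F=\Bbbk\langle\Sigma\rangle$ and $V$ is the space of multiplications by elements of degree one.*

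*Proof.* Choose $t$ different from every $\ell(J)$. Then $c_0=2\dim F$ and $c_i=2\operatorname{rank}x_i$. Apply Lemma 4, splitting the basis $\{x_J\}$ according to whether $i\in J$, and then Lemma 3. ∎

## 4. Removing the involution: proof of Theorem B

Put $H=H^*(M;\mathbb Q)$ and $r=n-3=m-2$. We recover $\mu$ from the graded ring $H$. Singletons in $[m]$ are short, so members of $\bar\Delta$ have at most $r$ elements. Hence $H$ vanishes above degree $r$.

**Step 0: degenerate cases.** If $\dim H\le2$, then $\mu(\emptyset)=\dim H$ and $\mu$ vanishes elsewhere. Otherwise $r\ge1$ and $\emptyset\in\Delta$, and Proposition 2 gives

$$\dim H^0=1+\#\{J\in\Delta:|J|=r\},\qquad\dim H^r=1+\#\{J\in\bar\Delta:|J|=r\}.$$

Suppose $\dim H^r>1$. Then $[r]\in\bar\Delta$, so $\mu=2$ on the proper subsets of $[r]$. Moreover $\{m-1,m\}$ is not short, so neither is $\{m-1,n\}$. Thus $1\ge\mu(\{m-1\})\ge\mu(\{m\})$, and $\mu$ vanishes on all other sets not contained in $[r]$. It follows that $\mu([r])=\dim H^0$. Now $\dim H=\sum_J\mu(J)$ determines the two remaining values.

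We may therefore assume $\dim H^r=1$. Then $B^r=0$ and $H^r=\mathbb Qy_\emptyset$.

**Step 1: two intrinsic modules.** By a *long triple* we mean a long three-element subset of $[m]$. The basis elements $y_J$ of $C^1$ are indexed by the complements in $[m]$ of the long triples. Let $\Gamma\subset\Delta$ be the family of subsets of $[m]$ that are disjoint from some long triple.

Let $P$ be the unital subalgebra generated by $H^1$. Since $C\cdot C\subset B$,

$$P=B+BC^1=B\oplus\operatorname{span}\{y_J:J\in\Gamma\}.$$

For $E=P$ or $E=H$, define the graded $P$-module

$$E^\perp=\bigoplus_k\{a\in H^k:aE^{r-k}=0\}.$$

These annihilators also occur in [S, §3] and [FHS, §4], respectively.

For $|J|=|K|$, the product $x_Jy_K$ is $\pm y_\emptyset$ if $J=K$, and zero otherwise. Since $B^r=0$, multiplying by the $x_J$ shows that $E^\perp\subset B$. Multiplying by the $y_K\in E$ then gives

$$P^\perp=\operatorname{span}\{x_J:J\in\bar\Delta\setminus\Gamma\},\qquad H^\perp=\operatorname{span}\{x_J:J\in\bar\Delta\setminus\Delta\}.$$

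Also $C^1E^\perp\subset C\cap E^\perp=0$.

So the ring $H$ determines the two graded $P$-modules

$$F(\bar\Delta)=P^\perp,\qquad F(\Delta)=P^\perp/H^\perp.$$

For $\Sigma=\Delta$ or $\bar\Delta$, the module $F(\Sigma)$ has basis $\{x_J:J\in\Sigma\setminus\Gamma\}$, and $C^1$ acts on it by zero. The ring also determines

$$|\Gamma|=\tfrac12(\dim P-\dim P^\perp).$$

**Step 2: recovering $\Gamma$.** We list the possible families of long triples, as in [S, §2]. Two long triples share at least two elements, since otherwise their lengths would add up to at most $\ell([m])+l_n$. Also, increasing the entries of a long triple keeps it long.

If every long triple contains $\{m-1,m\}$, we are in one of the first two rows of the table below. Otherwise $\{m-3,m-2,m\}$ is long. Then all three triples in $L=\{m-3,\dots,m\}$ that contain $m$ are long. A triple meeting each of these three at least twice lies in $L$. This gives the last two rows.

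| Long triples | Size of $\Gamma$ | $p$ | Members of $\mathcal A$ |
|---|---|---|---|
| none | $0$ | $m$ | $\emptyset$ |
| $\{i,m-1,m\}$ for $q<i\le r$, where $0\le q<r$ | $2^r-2^q$ | $q$ | $\{q+1,\dots,r\}$, $\{m-1\}$, $\{m\}$ |
| the triples in $L$ containing $m$ | $2^r$ | $m-4$ | $\{m\}$ |
| all triples in $L$ | $5\cdot2^{r-2}$ | $m-4$ | no members |

The sizes are all distinct, so $H$ determines the long triples and $\Gamma$. The last two columns define $p$ and $\mathcal A$. The union of the long triples is $[m]\setminus[p]$, and $\mathcal A$ lists the subsets of this union that meet every long triple exactly once.

**Step 3: recovering the remaining sets.** Let $\Sigma=\Delta$ or $\bar\Delta$. A set $J\in\Sigma$ meets each long triple at most once, since otherwise $J\cup\{n\}$ would be long. Hence $J\notin\Gamma$ if and only if $J\setminus[p]\in\mathcal A$. It remains to recover the threshold families

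$$\Sigma_A=\{K\subset[p]:K\cup A\in\Sigma\},\qquad A\in\mathcal A.$$

No member of $\mathcal A$ contains another, so the $x_i$ with $i>p$ act on $F(\Sigma)$ by zero. Therefore, as graded $P$-modules,

$$F(\Sigma)=\bigoplus_{A\in\mathcal A}\mathbb Q\langle\Sigma_A\rangle\,x_A,$$

and $H^1$ acts on each summand through the span of $x_1,\dots,x_p$.

Each nonzero summand is generated by its one-dimensional part of lowest degree $|A|$, so it is indecomposable. By the Krull–Schmidt theorem for finite-dimensional graded modules, these summands are determined up to isomorphism and order. By Corollary 5, $H$ therefore determines the multiset of pairs $(|A|,\Sigma_A)$. The pairs with empty $\Sigma_A$ are accounted for because $\mathcal A$ is known.

Distinct members of $\mathcal A$ of equal size are singletons, and $\Sigma_{\{i\}}\supset\Sigma_{\{j\}}$ for $i<j$. So the multiset determines each $\Sigma_A$. We have recovered $\Delta$ and $\bar\Delta$, and hence $\mu$. ∎

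## 5. Proof of Theorem C

Let $\ell$ be generic, so that $\bar\Delta=\Delta$. We use coefficients in $\mathbb F_2$. For $d=1,2$, fix $o\in S^d$ and put

$$X=\{u\in(S^d)^n:u_n=o\},\qquad Y=\Big\{u\in X:\sum l_iu_i=0\Big\}.$$

Let $G$ be the stabiliser of $o$ in $O(2)$ if $d=1$, and in $SO(3)$ if $d=2$. Since $Y$ contains no collinear configuration, it is a regular level set and $G$ acts freely on it. The quotient $Y/G$ is $\bar M_\ell$ or $N_\ell$, respectively. It is a closed manifold of dimension $d(n-3)$.

Let $x_1,\dots,x_m\in H^d(X)$ be the standard generators.

**Lemma 6.** *The image of $H^*(X)\to H^*(Y)$ is $\mathbb F_2\langle\Delta\rangle$, with generators $x_i$ of degree $d$, and $\dim H^*(Y)=2|\Delta|$.*

*Proof.* For $d=1$ this is Proposition 2(a). For $d=2$ it is known [FHS2], and we derive it from Lemma 1.

On $X\times S^2$ put $g(u,a)=\sum l_i\langle u_i,a\rangle$. The projection $\{g>0\}\to X\setminus Y$ is a bundle of open hemispheres, hence a homotopy equivalence. Divide $X\times S^2$ into the cells

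$$\sigma_S=\{(u,a):u_i\ne a\iff i\in S\},\qquad S\subset[n].$$

To obtain characteristic maps, take the map $\chi:D^2\to S^2$ that sends radii to meridians, with $\langle\chi(z),o\rangle=-\cos\pi|z|$. Since $D^2$ is contractible, there is a continuous $\gamma:D^2\to SO(3)$ with $\gamma(z)o=\chi(z)$. Given $(z_i)\in(D^2)^S$, set $z_i=1$ for $i\notin S$ and put

$$a=\chi(z_n),\qquad u_i=\gamma(z_n)\chi(z_i)\quad(i\le m).$$

In these coordinates $g=-\sum l_i\cos\pi|z_i|$. By Lemma 1, $\{g>0\}$ deformation retracts onto the union of the $\sigma_S$ with $S$ short. These cells have even dimension, so they give a basis of $H_*(X\setminus Y)$.

For short $S$, the closure of $\sigma_S$ projects homeomorphically onto the submanifold of $X$ on which all $u_i$ with $i\notin S$ coincide. In the Künneth basis of $H_*(X)$, its class is

- $e_S$, if $n\notin S$;
- $\sum_{i\in[m]\setminus J}e_{J\cup\{i\}}$, if $S=J\cup\{n\}$ with $J\in\Delta$.

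As before, these sets $J\cup\{i\}$ are short. So the image of $H_*(X\setminus Y)\to H_*(X)$ is spanned by the $e_S$ with $S\subset[m]$ short, and the kernel has dimension $|\Delta|$. Duality finishes the proof as in Proposition 2(a). ∎

**Proof of Theorem C.** Identify $S^d$ with $\mathbb KP^1$, where $\mathbb K=\mathbb R$ or $\mathbb C$, so that $G$ acts by the matrices $\operatorname{diag}(1,z)$ with $|z|=1$. Then $Y\times_G\mathbb K^2=1\oplus\lambda$ for a $\mathbb K$-line bundle $\lambda$, and $\pi:Y\to Y/G$ is the sphere bundle of $\lambda$. Put $R=H^*(Y/G)$, and let $w=w_d(\lambda)$ be the top Stiefel–Whitney class.

For each $i\le m$, the lines $u_i,u_i^\perp\subset\mathbb K^2$ split $1\oplus\lambda$ into two line bundles. Let $v_i\in R^d$ be the top Stiefel–Whitney class of the first. Then $\pi^*v_i=x_i$, and the Whitney formula gives $v_i(v_i+w)=0$. This is one of the relations found in [HK].

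By the Gysin sequence, $\pi^*$ embeds $R/(w)$ in $H^*(Y)$, and

$$\dim H^*(Y)=\dim\operatorname{coker}(w:R\to R)+\dim\ker(w:R\to R)=2\dim R/(w).$$

By Lemma 6, the image of $\pi^*$ has dimension $|\Delta|$ and contains $\mathbb F_2\langle\Delta\rangle$. Hence

$$R/(w)\cong\mathbb F_2\langle\Delta\rangle.$$

In particular, $w$ and the $v_i$ generate $R$, and $v^2=wv$ for all $v\in R^d$.

As observed in [FHS], this identity characterises $w$ when $n\ne4$. For $n=3$ we have $R^d=0$. For $n\ge5$, a second such class $w'$ satisfies $(w-w')R^d=0$. Then $(w-w')R^{d(n-4)}=0$, so $w=w'$ by Poincaré duality.

Thus $R$ determines $\mathbb F_2\langle\Delta\rangle$. By Corollary 5, after dividing degrees by $d$, it determines $\Delta$ and hence the chamber.

Finally, $H^*(N_\ell;\mathbb F_2)$ is generated in degree two, so it vanishes in odd degrees. By the universal coefficient theorem, $H^*(N_\ell;\mathbb Z)$ has no $2$-torsion and $H^*(N_\ell;\mathbb F_2)=H^*(N_\ell;\mathbb Z)\otimes\mathbb F_2$. This proves the integral statement. ∎
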